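\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\La}{\Lambda}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}

\title[The descent theorem]{A short proof of the descent theorem in
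non-commutative Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11G40, 19A31, 19B28}

\begin{document}

\begin{abstract}
We give a short proof of the descent theorem of Burns and Venjakob for the
leading terms of characteristic elements at Artin representations. The proof
consists of base change for determinants and one choice of basis over a power
series ring, and it removes a restriction on groups with elements of order $p$.
We also give an independent short proof of their Weierstrass Preparation Theorem
for Whitehead groups, and explain how their application to the equivariant
Tamagawa number conjecture is recovered.
\end{abstract}

\maketitle

\section*{Introduction}

A main conjecture in the sense of Coates, Fukaya, Kato, Sujatha and Venjakob
\cite{cfksv} predicts that a $p$-adic $L$-function $\xi$, viewed in the Whitehead
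group of a localised Iwasawa algebra, has as its boundary the class of an
arithmetic complex $C$. To draw conclusions at a finite level $\Gb$ of the tower
one needs to know what this says about the leading terms of $\xi$ at all
characters of $\Gb$ simultaneously. The answer is the descent theorem of Burns and
Venjakob \cite[Th.~2.2]{BV2}. It is the central result of their article, and the
means by which they pass from main conjectures to the equivariant Tamagawa number
conjecture of \cite{bufl}.

Their proof, which is the only one known to us, first separates $C$ into its
cohomology modules, and these into torsion and torsion-free parts. It then twists
by the regular representation of $\Gb$, compares $\xi$ with the characteristic
series of \cite{burns}, and computes reduced norms over a semi-local ring. A second
induction on the length of a complex identifies the result. The reductions rely
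on the additivity criterion of \cite{brbu}.

We show that all of these steps can be omitted. The equation $\partial\xi=[C]$
says that $\xi$ comes from a trivialisation of the determinant of $C$ over the
Iwasawa algebra itself. This trivialisation specialises to $\Z_p[\Gb]$, which
accounts for all the congruences between different characters. What remains is an
equality of two scalars for each character, and it is read off from a basis
adapted to the Bockstein homomorphisms. Since $C$ is never decomposed over the
Iwasawa algebra, no regularity is needed, and we obtain the theorem for all
$S^*$-torsion perfect complexes even if the group has elements of order $p$.

The ingredients have clear antecedents. The description of elements of $K_1$ by
trivialised complexes is due to Fukaya and Kato \cite[\S1.3]{fk}, and specialising
a basis of a determinant is the usual method of descent in the commutative theory
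(see \cite[\S8]{bg}, \cite[\S11]{nek} and \cite[\S2]{sano}). The closest earlier
result is the leading term formula for a single character in
\cite[Prop.~3.8]{BV1}. Our Lemma \ref{local} is a variant of it, which we prove
in full. Our contribution is to observe that, taken in the right order, these
ingredients already give the whole equivariant theorem.

The article is arranged as follows. We fix notation in \S\ref{prel} and state the
results in \S\ref{statements}. The descent theorem is proved in \S\ref{descent}.
In \S\ref{series}, which is independent of \S\ref{descent}, we prove the
preparation theorem \cite[Th.~2.1]{BV2} without the generalised $\mu$-invariants,
symbols in $K_2$ and localised $K_1$-groups of the original argument. In
\S\ref{etnc} we return to Tamagawa numbers; the arithmetic computations needed
there are quoted from \cite{BV1} and are not simplified here. Two appendices list
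the standard properties of determinants that we use and check that our signs are
those of \cite{BV1,BV2}. Numbered references to \cite{BV2} are to the arXiv
version of October 2007. No result of that article is used in Part I.

\bigskip
\centerline{\bf Part I: $K$-theory}

\section{Preliminaries}\label{prel}

\subsection{Iwasawa algebras}
Let $p$ be a prime, $G$ a compact $p$-adic Lie group and $H$ a closed normal
subgroup with $\Gamma:=G/H\cong\Z_p$. Let $\pi_\Gamma:G\to\Gamma$ be the
projection, $\gamma$ a topological generator of $\Gamma$, and $T:=\gamma-1$. We set
$\La(G):=\Z_p[[G]]$ and $\Omega(G):=\mathbb F_p[[G]]$. Modules are left modules.

Let $S$ be the set of $s\in\La(G)$ for which $\La(G)/\La(G)s$ is finitely
generated over $\La(H)$, and let $S^*:=\bigcup_{i\ge0}p^iS$. These are two-sided
Ore sets of non-zero-divisors \cite[\S\S2--3]{cfksv}. For use in \S\ref{etnc} we
allow coefficients in the valuation ring $A$ of a finite extension of $\Q_p$, and
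set
\[ \La:=A\otimes_{\Z_p}\La(G),\qquad \La_{S^*}:=A\otimes_{\Z_p}\La(G)_{S^*}. \]
We write $D^{\rm p}_{S^*}(\La)$ for the category of perfect complexes of
$\La$-modules that become acyclic over $\La_{S^*}$. Its objects will always be
represented by bounded complexes of finitely generated projective modules.
Finally, $F\supset A$ denotes either an algebraic closure $\Q_p^c$ of $\Q_p$ or
its completion $\Cp$, and $Q:=F((T))$.

\subsection{Virtual objects and $K$-groups}
For a ring $R$ let $V(R)$ be the Picard category of virtual objects, $\one$ its
unit and $\dd=\dd_R$ the determinant functor. An acyclic complex $X$ has a
canonical trivialisation $\can_X:\dd(X)\to\one$ (see Appendix \ref{dets}). We
denote extension of scalars by a subscript.

Given a ring homomorphism $R\to R'$, consider pairs $(L,t)$ with $L$ in $V(R)$ and
$t:L_{R'}\to\one$ a morphism in $V(R')$. Their isomorphism classes $[L,t]$ form a
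group. It is identified with $K_0(R,R')$ by sending $(P,\lambda,P')$ to
$[\dd(P)\dd(P')^{-1},\dd(\lambda)\cdot\mathrm{id}]$; see \cite[Prop.~2.5]{bufl} and
\cite[\S5]{brbu}. The connecting homomorphism sends
$x\in K_1(R')=\mathrm{Aut}(\one)$ to $\partial(x)=[\one,x]$. Thus, by the
definition of an isomorphism of pairs,
\begin{equation}\label{criterion}
[L,t]=\partial(x)\iff t\circ a_{R'}=x\ \text{ for some }a:\one\to L\text{ in }V(R).
\end{equation}
The Euler characteristic of $C\in D^{\rm p}_{S^*}(\La)$ is
\begin{equation}\label{euler}
[C]:=-[\dd_\La(C),\can]\in K_0(\La,\La_{S^*}).
\end{equation}
With this sign a complex $f:P\to P'$ in degrees $-1$ and $0$ has class $(P,f,P')$,
as in \cite[\S1.2 and \S5.1]{BV2}.

\subsection{Artin representations}
Let $\Gb$ be a finite quotient of $G$ and $\Irr(\Gb)$ the set of its irreducible
characters over $F$. Realise $\rho\in\Irr(\Gb)$ by a homomorphism
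$\Gb\to\mathrm{GL}_n(\cO)$, where $\cO\supseteq A$ is the valuation ring of a finite
extension of $\Q_p$ in $F$. The assignment $g\mapsto\rho(g)\pi_\Gamma(g)$ defines
the middle vertical arrow of a commutative diagram of rings
\begin{equation}\label{rings}
\begin{CD}
\La_{S^*} @<<< \La @>>> A[\Gb]\\
@VVV @VVV @VV{\rho}V\\
M_n(Q) @<<< M_n(F[[T]]) @>{T\mapsto0}>> M_n(F),
\end{CD}
\end{equation}
whose left vertical arrow exists by \cite[Lem.~3.3]{cfksv}. The spaces of row
vectors $Q^n$, $F[[T]]^n$ and $F^n$ thereby become right modules over the three
upper rings.

Tensoring with $Q^n$ gives a homomorphism $\Phi_\rho:K_1(\La_{S^*})\to Q^\times$.
The \emph{leading term} $\xi^*(\rho)\in F^\times$ is the first non-zero coefficient
of the Laurent series $\Phi_\rho(\xi)$. Tensoring with the modules $F^n$ gives the
Morita equivalence of $V(F[\Gb])$ with $\prod_\rho V(F)$. A morphism in $V(F[\Gb])$
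is therefore the same as the family of its $\rho$-components, and
$K_1(F[\Gb])=\prod_\rho F^\times$. For $C$ in $D^{\rm p}_{S^*}(\La)$ we set
\[ \Cb:=A[\Gb]\otimes_\La C,\qquad C_\rho:=F[[T]]^n\otimes_\La C. \]
By \eqref{rings}, the $\rho$-component $F^n\otimes_{A[\Gb]}\Cb$ of $\Cb$ is
$C_\rho/TC_\rho$. We write $\partial_G$ and $\partial_{\Gb}$ for the connecting
homomorphisms of $\La\to\La_{S^*}$ and $A[\Gb]\to F[\Gb]$.

\subsection{Semisimplicity}\label{ss}
Let $(X,d)$ be a bounded complex of finitely generated free $F[[T]]$-modules, and
let $X_F:=X/TX$. The \emph{Bockstein homomorphisms} are
\[ \beta^i:H^i(X_F)\to H^{i+1}(X_F),\qquad
[x\bmod T]\mapsto[-T^{-1}dx\bmod T]. \]
We call $X$ \emph{semisimple} if the complex $(H(X_F),\beta)$ is acyclic. In that
case we set $r(X):=\sum_i(-1)^i\rk\beta^i$ and let $t(X)$ be the composite
\[ \dd_F(X_F)\xrightarrow{\ \eta\ }\dd_F(H(X_F),0)=\dd_F(H(X_F),\beta)
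\xrightarrow{\ \can\ }\one, \]
where $\eta$ is the usual passage to cohomology. We say that $C$ is
\emph{semisimple at $\rho$} if $C_\rho$ is semisimple. Appendix \ref{bock} checks
that this condition, the morphism $t(C_\rho)$ and the integer $r(C_\rho)$ are those
of \cite{BV2}, where the integer is written $r_G(C)(\rho)$.

\section{Statement of the main results}\label{statements}

Our main object is the following descent theorem.

\begin{thm}\label{main}
Let $\Gb$ be a finite quotient of $G$, and let $C\in D^{\rm p}_{S^*}(\La)$ be
semisimple at every $\rho\in\Irr(\Gb)$. Let
$t(C)_{\Gb}:\dd(\Cb)_{F[\Gb]}\to\one$ be the morphism whose $\rho$-component is
$(-1)^{r(C_\rho)}t(C_\rho)$. If $\xi\in K_1(\La_{S^*})$ satisfies
$\partial_G(\xi)=[C]$, then
\[ \partial_{\Gb}\big((\xi^*(\rho))_{\rho\in\Irr(\Gb)}\big)
=-[\dd_{A[\Gb]}(\Cb),t(C)_{\Gb}]\qquad\text{in }K_0(A[\Gb],F[\Gb]). \]
\end{thm}

\begin{remark}
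For $A=\Z_p$ and $F=\Q_p^c$ this is \cite[Th.~2.2]{BV2}, except that there $C$ must
already be acyclic over $\La(G)_S$ if $G$ has an element of order $p$.
\end{remark}

For the second result let $\fM_S(G)$ and $\fM_{S^*}(G)$ be the categories of
finitely generated $\La(G)$-modules that are $S$-torsion and $S^*$-torsion
respectively.

\begin{thm}[{\cite[Th.~2.1]{BV2}}]\label{weier}
Suppose that $G$ contains no element of order $p$. The homomorphisms $m$ and $c$
defined in \S\ref{defs} induce an isomorphism
\[ K_0(\Omega(G))\oplus K_0(\fM_S(G))\oplus
\im\big(K_1(\La(G))\to K_1(\La(G)_{S^*})\big)\xrightarrow{\ \sim\ }K_1(\La(G)_{S^*}) \]
given by $(x,y,u)\mapsto m(x)c(y)u$. It is natural with respect to $G\to G/U$ for
each closed normal subgroup $U\subseteq H$ of $G$ such that $G/U$ contains no
element of order $p$.
\end{thm}

\section{Descent theory}\label{descent}

\subsection{Complexes over a power series ring}

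\begin{lem}\label{local}
Let $X$ be semisimple. Then $X_Q$ is acyclic, and there is a morphism
$b:\dd(X)\to\one$ in $V(F[[T]])$ such that
\[ b_F=t(X)\qquad\text{and}\qquad \can_{X_Q}=(-T)^{r(X)}\,b_Q. \]
\end{lem}

\begin{proof}
In each degree choose a family $x^i$ in $X^i$ that lifts a basis of
$X_F^i/Z^i(X_F)$, and a family $y^i$ in $X^i$ that lifts cocycles representing a
basis of $H^i(X_F)/\ker\beta^i$. Put $z^{i+1}:=-T^{-1}dy^i$, so that $dz^{i+1}=0$.
Modulo $T$ the four families $dx^{i-1}$, $z^i$, $y^i$, $x^i$ represent bases of
\[ B^i(X_F),\qquad \im\beta^{i-1}=\ker\beta^i,\qquad H^i(X_F)/\ker\beta^i,\qquad
X_F^i/Z^i(X_F). \]
These are the successive quotients of a filtration of $X_F^i$, so by Nakayama's
lemma the families together form a basis of $X^i$.

Thus $X=X'\oplus Y$, where $X'$ is the contractible complex spanned by the $x^i$
and $dx^i$, and $Y$ is spanned by the $y^i$ and $z^i$. On $Y$ we have $d=-T\delta$,
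where $\delta y^i=z^{i+1}$ and $\delta z^i=0$. The complex $(Y,\delta)$ is
contractible, and hence $X_Q$ is acyclic. With $q:X\to Y$ the projection, define
\[ b:\ \dd(X)\xrightarrow{\ \dd(q)\ }\dd(Y,d)=\dd(Y,\delta)\xrightarrow{\ \can\ }\one. \]

Modulo $T$ the differential $d$ vanishes on $Y$, so
$\dd(q_F)=\dd(H(q_F))\circ\eta$ by property (A3) of Appendix \ref{dets}. Moreover
$H(q_F)$ is an isomorphism of complexes $(H(X_F),\beta)\to(Y_F,\delta)$. By (A1)
this gives $b_F=t(X)$.

Over $Q$, multiplication by $(-T)^i$ in degree $i$ is an isomorphism of complexes
$\sigma:(Y_Q,\delta)\to(Y_Q,d)$. Since $Y^i$ has rank
$\rk\beta^i+\rk\beta^{i-1}$, the morphism $\dd(\sigma)$ is multiplication by $-T$
raised to the power
\[ \sum_i(-1)^i\,i\,(\rk\beta^i+\rk\beta^{i-1})=-r(X). \]
By (A1) we have $\can_{(Y_Q,d)}\circ\dd(\sigma)=\can_{(Y_Q,\delta)}$, that is,
$\can_{(Y_Q,d)}=(-T)^{r(X)}\can_{(Y_Q,\delta)}$. Composing with $\dd(q_Q)$ gives
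the second formula.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
By \eqref{euler} the hypothesis on $\xi$ reads
$[\dd(C),\can]=\partial_G(\xi^{-1})$. So \eqref{criterion} provides a morphism
$a:\one\to\dd(C)$ in $V(\La)$ with
\begin{equation}\label{a}
\can\circ a_{\La_{S^*}}=\xi^{-1}.
\end{equation}
Let $\bar a:\one\to\dd(\Cb)$ be its image in $V(A[\Gb])$.

Fix $\rho$, put $r:=r(C_\rho)$, and let $a_\rho:\one\to\dd(C_\rho)$ be the image of
$a$ under $F[[T]]^n\otimes_\La-$. Take $b$ as in Lemma \ref{local} for $X=C_\rho$,
and consider the unit
\[ u:=b\circ a_\rho\in K_1(F[[T]])=F[[T]]^\times. \]
We compute $u$ over $Q$ using \eqref{a} and the left square of \eqref{rings}, and
over $F$ using the right square. Writing $\bar a_\rho$ for the $\rho$-component of
$\bar a$, we obtain
\begin{equation}\label{key}
\Phi_\rho(\xi)^{-1}=(-T)^ru,\qquad u(0)=t(C_\rho)\circ\bar a_\rho.
\end{equation}
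Hence $\xi^*(\rho)^{-1}=(-1)^rt(C_\rho)\circ\bar a_\rho$. As this holds for every
$\rho$, we have
\[ t(C)_{\Gb}\circ\bar a_{F[\Gb]}=(\xi^*(\rho)^{-1})_{\rho\in\Irr(\Gb)}. \]
The theorem now follows from \eqref{criterion}, applied to $A[\Gb]\to F[\Gb]$.
\qed

\section{Characteristic series}\label{series}

In this section we prove Theorem \ref{weier}. We assume that $G$ has no element of
order $p$, take $A=\Z_p$, and omit $G$ from the notation. The rings $\La$ and
$\Omega$ are then noetherian of finite global dimension. Let $\fD$ be the category
of finitely generated $\La$-modules killed by a power of $p$; by d\'evissage,
$K_0(\fD)=K_0(\Omega)$. For a finitely generated module $M$ let $M_\tor$ be its
$\Z_p$-torsion and $M_\tf:=M/M_\tor$. By \cite[Prop.~2.3]{cfksv}, $M$ lies in $\fM_S$
exactly when it is finitely generated over $\La(H)$, and in $\fM_{S^*}$ exactly when
$M_\tf$ lies in $\fM_S$.

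We use the resolution and localisation theorems in the following form (see
\cite[Th.~16.11]{swan} and \cite[Chap.~V, \S\S3--6]{weibel}). Let $R$ be a
noetherian ring of finite global dimension. Then $K_0(R)$ is the Grothendieck group
of all finitely generated modules. The group $K_1(R)$ has generators
$\langle\alpha\mid N\rangle$, with $\alpha$ an automorphism of a finitely generated
module $N$, and its relations are multiplicativity in $\alpha$ and in short exact
sequences. If $\Sigma$ is a two-sided Ore set in $R$ and $\fM_\Sigma$ is the
category of finitely generated $\Sigma$-torsion modules, then there is an exact
sequence
\begin{equation}\label{loc}
K_1(R)\to K_1(R_\Sigma)\xrightarrow{\ \partial\ }K_0(\fM_\Sigma)\to K_0(R).
\end{equation}
Here $\partial\langle f\mid N_\Sigma\rangle=[\cok f]-[\ker f]$ for each endomorphism
$f$ of a finitely generated $R$-module $N$ that becomes bijective over $R_\Sigma$.

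\subsection{The definition}\label{defs}
Since $\La$ is $p$-adically complete, reduction modulo $p$ is an isomorphism
$K_0(\La)\cong K_0(\Omega)$. We may thus define $m:K_0(\Omega)\to K_1(\La_{S^*})$ by
\[ m([P/pP]):=\langle p\mid P_{S^*}\rangle \]
for finitely generated projective $\La$-modules $P$. Then
$\partial m([P/pP])=[P/pP]$.

For $M$ in $\fM_S$ let $I(M):=\La(\Gamma)\hat\otimes_{\Z_p}M=M[[T]]$, with the
diagonal action of $G$. This is a finitely generated $\La$-module. Indeed, a finite
set of $\La(H)$-generators of $1\otimes M$ generates a closed $\La$-submodule that
contains $g(1\otimes M)=\pi_\Gamma(g)\otimes M$ for all $g\in G$, and these
subgroups span a dense subgroup of $I(M)$. Let $\theta$ be multiplication by
$1-\gamma^{-1}=T/(1+T)$ on the first factor. Setting $T=0$ gives an exact sequence
of $\La$-modules
\begin{equation}\label{sv}
0\to I(M)\xrightarrow{\ \theta\ }I(M)\to M\to0.
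\end{equation}
As the functor $I$ is exact, the formula
\[ c([M]):=\langle\theta\mid I(M)_{S^*}\rangle \]
defines a homomorphism $c:K_0(\fM_S)\to K_1(\La_{S^*})$. By \eqref{sv} we have
$\partial c([M])=[M]$.

\begin{remark}
These constructions are not new. The map
$g\otimes v\mapsto\pi_\Gamma(g)\otimes gv$ identifies $\La\otimes_{\La(H)}M$ with
$I(M)$. Under this identification \eqref{sv} is the sequence of Schneider and
Venjakob \cite[Prop.~2.2]{sv}, and $c([M])$ is the characteristic series of $M[0]$
in \cite{burns,BV2}. Witte \cite{witte} uses the same sequence to split the
localisation sequence for $S$ in all degrees. The map $m$ is the splitting chosen
in \cite[Prop.~3.4]{BV2}. The saving lies in the next subsection, whose result is
obtained in \cite[\S3]{BV2} by extending a $K_2$-argument of Kato \cite{kato}.
\end{remark}

\subsection{$p$-torsion modules}

\begin{lem}\label{zero}
A module $E$ that belongs to both $\fD$ and $\fM_S$ has class zero in $K_0(\fD)$ and
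in $K_0(\fM_S)$.
\end{lem}

\begin{proof}
Filtering by powers of $p$, we may assume that $pE=0$. Then \eqref{sv} for $M=E$ is
a sequence of finitely generated $\Omega$-modules, so $[E]=0$ in
$K_0(\Omega)=K_0(\fD)$.

By \eqref{loc} for $\Omega$ and the image of $S$, the class of $E$ as an $S$-torsion
$\Omega$-module is therefore the boundary of an invertible matrix over $\Omega_S$.
Clearing denominators, we write it as a difference of two elements of the form
$[\cok\bar f]-[\ker\bar f]$, where $\bar f$ is an endomorphism of $\Omega^n$ that
becomes bijective over $\Omega_S$.

Lift $\bar f$ to an endomorphism $f$ of $\La^n$ and put $N:=\cok f$. As
$N/pN=\cok\bar f$ is finitely generated over $\La(H)$, so is $N$, by the topological
Nakayama lemma. Hence $N\in\fM_S$. It follows that $f$ is surjective, and so
bijective, over the noetherian ring $\La_S\supset\La$. In particular $f$ is
injective, and the snake lemma gives an exact sequence
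\[ 0\to\ker\bar f\to N\xrightarrow{\ p\ }N\to\cok\bar f\to0. \]
Thus $[\cok\bar f]-[\ker\bar f]=0$ in $K_0(\fM_S)$.
\end{proof}

\begin{prop}\label{sum}
The natural map $K_0(\fD)\oplus K_0(\fM_S)\to K_0(\fM_{S^*})$ is bijective.
\end{prop}

\begin{proof}
View a short exact sequence in $\fM_{S^*}$ as an acyclic complex $M^\bullet$. Then
$H^i(M^\bullet_\tf)\cong H^{i+1}(M^\bullet_\tor)$ for all $i$, so these modules lie
in both $\fM_S$ and $\fD$. By Lemma \ref{zero} the Euler characteristics of
$M^\bullet_\tor$ in $K_0(\fD)$ and of $M^\bullet_\tf$ in $K_0(\fM_S)$ vanish. Hence
$[M]\mapsto([M_\tor],[M_\tf])$ is a well-defined homomorphism. It is clearly a right
inverse to the natural map. It is also a left inverse, since it sends $M\in\fD$ to
$([M],0)$ and, by Lemma \ref{zero} for $E=M_\tor$, sends $M\in\fM_S$ to $(0,[M])$.
\end{proof}

\subsection{The proof of Theorem \ref{weier}}
By \S\ref{defs}, the composite of $(x,y)\mapsto m(x)c(y)$ with $\partial$ is the
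isomorphism of Proposition \ref{sum}. By \eqref{loc} the kernel of $\partial$ is the
image of $K_1(\La)$. This proves the decomposition.

Naturality is clear for $m$ and for the third summand. To treat $c$, note that a
homomorphism $R\to R'$ of noetherian rings of finite global dimension sends
$\langle\alpha\mid N\rangle$ to
$\prod_i\langle\alpha\mid\Tor_i^R(R',N)\rangle^{(-1)^i}$: this rule respects the
defining relations and is correct for projective $N$. On finitely generated
modules we have $\Tor^\La_i(\La(G/U),-)=H_i(U,-)$. Since $U$ acts trivially on
$\La(\Gamma)$ and homology commutes with products of compact modules,
$H_i(U,I(M))=I(H_i(U,M))$, compatibly with $\theta$. As localisation is exact, the
image of $c([M])$ in $K_1(\La(G/U)_{S^*})$ is therefore
$c\big(\sum_i(-1)^i[H_i(U,M)]\big)$, as required. \qed

\bigskip
\centerline{\bf Part II: Arithmetic}

\section{Equivariant Tamagawa numbers}\label{etnc}

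The application to Tate motives in \cite[Th.~8.1]{BV2} needs from the general
theory only the descent theorem and the boundary of $c([\Z_p])$, both obtained
above. We spell out the application to critical motives \cite[Th.~8.5]{BV2}. The
deduction is that of Burns and Venjakob, shortened by the fact that \eqref{key}
supplies the required integral morphism directly.

\subsection{The arithmetic input}
We adopt the setting of \cite[\S8.2]{BV2}, take $F=\Cp$ and fix
$j:\mathbb C\cong\Cp$. Thus $M$ is a critical motive over $\Q$ with good ordinary
reduction at $p$, the group $G$ is a Galois group over $\Q$, $\Gb=\Gal(E/\Q)$, and
$A$ is unramified over $\Z_p$. Let $C$ be the Selmer complex $\mathrm{SC}_U$ and $D$
the compactly supported cohomology complex $\mathrm R\Gamma_c(U,\mathbb T_E)$, both
with scalars extended to $A$. Let $r_\rho$ be the algebraic rank of $M(\rho^*)$ and,
in the notation of \cite[Conj.~7.6]{BV2}, put
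\[ \cL_\rho:=\frac{L^*_\Sigma(M(\rho^*))\,\Omega_p(M(\rho^*))\,R_p(M(\rho^*))}
{\Omega_\infty(M(\rho^*))\,R_\infty(M(\rho^*))\,\Gamma(\hat V)}\cdot
\frac{P_p(\hat W_\rho^*(1),1)}{P_p(\hat W_\rho,1)}. \]

As in \cite[Th.~8.5]{BV2}, we suppose that Assumption (W) of that article holds
(certain Euler factors are non-zero and certain groups $H^0_f$ vanish), that $C$ is
semisimple at each $\rho\in\Irr(\Gb)$, and that the local $\epsilon$-isomorphism of
\cite[Conj.~3.4.3]{fk} exists for $\hat{\mathbb T}_E$. We quote the following facts
from \cite[\S6]{BV1}, in particular from Lemma 6.7 and the proof of Theorem 6.5
there, with the coefficients and signs used in \cite[\S8.2 and App.~C]{BV2}.

\begin{itemize}
\item[(a)] The $\epsilon$-isomorphism and the identification of determinants that
defines the $p$-adic periods give a morphism $e:\dd(D)\to\dd(\Cb)$ in $V(A[\Gb])$.
\item[(b)] The cohomology of $C_\rho/TC_\rho$ has dimension $r_\rho$ in degrees $1$
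and $2$ and vanishes in all other degrees.
\item[(c)] Let $z_\rho:\one\to\dd(F^n\otimes_{A[\Gb]}D)$ be the tensor inverse of
the zeta isomorphism attached to the complex leading term, period and regulator of
$M(\rho^*)$. Then $t(C_\rho)\circ e_\rho\circ z_\rho=\cL_\rho^{-1}$.
\end{itemize}

Let $T\Omega\in K_0(\Z_p[\Gb],\Cp[\Gb])$ be the image under $j$ of the equivariant
Tamagawa number of $M_E$ defined in \cite{bufl}. By its definition, it vanishes in
$K_0(A[\Gb],\Cp[\Gb])$ exactly when $(z_\rho)_\rho$ comes from a morphism
$\one\to\dd(D)$ in $V(A[\Gb])$.

\subsection{Critical motives}
Under these hypotheses the main conjecture \cite[Conj.~7.6]{BV2} gives
$C\in D^{\rm p}_{S^*}(\La)$ and an element $\xi\in K_1(\La_{S^*})$ such that
\begin{equation}\label{mc}
\partial_G(\xi)=[C],\qquad
\big((-T)^{-r_\rho}\Phi_\rho(\xi)\big)\big|_{T=0}=\cL_\rho\quad(\rho\in\Irr(\Gb)).
\end{equation}

\begin{cor}[{\cite[Th.~8.5]{BV2}}]
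Under the above hypotheses, the main conjecture implies that $T\Omega$ vanishes in
$K_0(A[\Gb],\Cp[\Gb])$. If in addition $T\Omega$ lies in
$K_0(\Z_p[\Gb],\Q_p[\Gb])$, then $T\Omega=0$.
\end{cor}

\begin{proof}
By (b) and semisimplicity, $r(C_\rho)=-r_\rho$. So \eqref{key} and \eqref{mc} give
$t(C_\rho)\circ\bar a_\rho=\cL_\rho^{-1}$, and then (c) gives
$e_\rho\circ z_\rho=\bar a_\rho$ for all $\rho$. Since $e$ and $\bar a$ are
isomorphisms in $V(A[\Gb])$, the first claim follows. The second follows from
Taylor's fixed point theorem \cite[Chap.~8, Th.~1.1]{taylor}, by which
$K_0(\Z_p[\Gb],\Q_p[\Gb])\to K_0(A[\Gb],\Cp[\Gb])$ is injective when $A/\Z_p$ is
unramified.
\end{proof}

\appendix

\section{Determinant functors}\label{dets}

All morphisms in $V(R)$ are invertible, and each non-empty set of morphisms is a
torsor under $\mathrm{Aut}(\one)=K_1(R)$. If $R$ is commutative and local, the
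determinant identifies this group with $R^\times$. For bounded complexes of finitely
generated projective modules we use the following standard properties; see
\cite{knudsen}, \cite[\S1.2]{fk} and \cite[\S\S2--3]{brbu}.

\begin{itemize}
\item[(A1)] The object $\dd(X)=\prod_i\dd(X^i)^{(-1)^i}$ does not depend on the
differential. A quasi-isomorphism $f$ induces a morphism $\dd(f)$, functorially,
and $\dd(f)=\prod_i\dd(f^i)^{(-1)^i}$ if $f$ is an isomorphism of complexes. For
acyclic $X$ one defines $\can_X:=\dd(X\to0)$. Consequently
$\can_Y\circ\dd(f)=\can_X$ for every map $f:X\to Y$ of acyclic complexes.
\item[(A2)] An $(R',R)$-bimodule that is finitely generated and projective over
$R'$ induces a monoidal functor $V(R)\to V(R')$. These functors commute with $\dd$,
are compatible with tensor products of bimodules, and induce the usual maps on
$K_1$.
\item[(A3)] Over a field there is a morphism $\eta:\dd(X)\to\dd(H(X),0)$ that is
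natural for quasi-isomorphisms and is the identity if $X$ has zero differential.
\end{itemize}

\section{Bockstein homomorphisms and signs}\label{bock}

In \cite{BV1,BV2} the symbol $C_\rho$ denotes the complex
$W:=\cO[[T]]^n\otimes_\La C$, from which our $C_\rho$ is obtained by extension of
scalars. In particular $C_\rho/TC_\rho=F\otimes_\cO W/TW$. The mapping cone of $T$
on $W$ gives exact sequences
\[ 0\to H^i(W)_\Gamma\to H^i(W/TW)\to H^{i+1}(W)^\Gamma\to0, \]
and the Bockstein homomorphism of those articles is the composite
\[ H^i(W/TW)\to H^{i+1}(W)^\Gamma\to H^{i+1}(W)_\Gamma\to H^{i+1}(W/TW). \]
With the convention of \cite[\S3.2]{BV1}, the cone has differential
$(x,y)\mapsto(dx+Ty,-dy)$ and the first arrow is induced by $(x,y)\mapsto y$. A
cocycle $x\bmod T$ lifts to the cocycle $(x,-T^{-1}dx)$. After tensoring with $F$,
the composite is therefore the map $\beta^i$ of \S\ref{ss}, including its sign (this
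formula also appears in the proof of \cite[Lem.~3.1]{BV1}). So the two notions of
semisimplicity agree, as do the two morphisms $t(C_\rho)$.

The factorisation also shows that
$\im\beta^{i-1}\subseteq F\otimes_\cO H^i(W)_\Gamma\subseteq\ker\beta^i$. In the
semisimple case both inclusions are equalities, and hence
$\rk\beta^i=\dim_F(F\otimes_\cO H^{i+1}(W)^\Gamma)$. It follows that
\[ r(C_\rho)=\sum_i(-1)^{i+1}\dim_F\big(F\otimes_\cO H^i(W)^\Gamma\big), \]
which is the integer $r_G(C)(\rho)$ of \cite{BV1,BV2}.

\end{document}
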